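\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g_1}
\newcommand{\grs}{\mathfrak g_1^{rs}}
\newcommand{\FT}{\mathfrak F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[A short proof of the Chen--Vilonen--Xue theorems]
{Gauss sums and a short proof of the Chen--Vilonen--Xue theorems
on square-zero orbits and Fano varieties}
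\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Vilonen and Xue determined the Fourier transforms of the IC sheaves on
the square-zero nilpotent orbits of the symmetric pair $(SL(2n+1),SO(2n+1))$.
They deduced the cohomology of the Fano varieties of linear subspaces on a
smooth intersection of two quadrics in $\mathbb P^{2n}$. We give a short proof
of all these results. Both families of Fourier transforms are identified by the
topological form of the quadratic Gauss sum. The multiplicities in the
cohomology come from a first-order recurrence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorems}
Let $N=2n+1\ge3$, let $V=\C^N$ with the form $v^\top v$, and let $K=SO(V)$.
Let $\g$ be the space of traceless symmetric $N\times N$ matrices, and put
$D=\dim\g$. The pairing $\tr(xy)$ defines a Fourier transform $\FT$ on $\g$.
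Let $\grs\subset\g$ be the set of matrices with distinct eigenvalues.

For $0\le j\le n$, the set
\[
\cO_j=\{x\in\g: x^2=0,\ \operatorname{rank}x=j\}
\]
is the $K$-orbit of Jordan type $2^j1^{N-2j}$. For $j\ge1$ it carries a unique
nontrivial irreducible equivariant local system $\cE_j$. We put $\cE_0=\C$.

Every element of $\grs$ is $K$-conjugate to a diagonal matrix, whose stabilizer
is
\[
\Gamma=\{\epsilon\in\{\pm1\}^N:\epsilon_1\cdots\epsilon_N=1\}.
\]
Each character of $\Gamma$ equals $\chi_I=\prod_{k\in I}\epsilon_k$ for a unique
subset $I$ with $|I|\le n$. The Kostant--Rallis section, recalled in
\S\ref{s:perm}, splits the equivariant fundamental group as
$\pi_1^K(\grs)=\Gamma\rtimes B_N$. Here the braid group $B_N$ acts on $\Gamma$
by permuting coordinates. So $\Gamma\rtimes B_N$ acts on the functions on
$\Gamma$, by translations and permutations, and
\[
\C[\Gamma]=\bigoplus_{j=0}^nL_j,\qquad
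L_j=\operatorname{span}\{\chi_I:|I|=j\},\qquad \dim L_j=\binom Nj .
\]
The $L_j$ are irreducible and pairwise non-isomorphic, since they are spanned
by distinct $B_N$-orbits of characters. Let $\cL_j$ be the corresponding local
systems on $\grs$.

For $y\in\grs$, let $C_y$ be the smooth projective curve $w^2=\det(z-y)$, of
genus $n$. Let $\cV$ be the local system with fibres $H^1(C_y,\C)$, and let
$\cF_j$ be the primitive part of $\wedge^j\cV$, for $0\le j\le n$.

Finally, let $\OG(i,N)$ be the variety of isotropic $i$-dimensional subspaces
of $V$. Write $y|_U$ for the restriction of the form $v^\top yv$ to $U$, and put
\[
X_i(y)=\{U\in\OG(i,N):y|_U=0\}.
\]
This is the Fano variety of $(i-1)$-planes on
$\{v^\top v=v^\top yv=0\}\subset\mathbb P^{2n}$. Every smooth complete
intersection of two quadrics in $\mathbb P^{2n}$ has this form with $y\in\grs$
\cite[Proposition 2.1]{Reid}. We write $\qb ab_q$ for the Gaussian binomial
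coefficient, which is zero unless $0\le b\le a$.

\begin{theorem}\label{A}
$\FT\,\IC(\cO_j,\C)\cong\IC(\g,\cL_j)$ for $0\le j\le n$.
\end{theorem}

\begin{theorem}\label{B}
$\FT\,\IC(\cO_j,\cE_j)\cong\IC(\g,\cF_j)$ for $1\le j\le n$.
\end{theorem}

\begin{theorem}\label{C}
Let $y\in\grs$ and $1\le i\le n$. Then $X_i(y)$ has no cohomology in odd
degrees. As representations of $\pi_1^K(\grs)$,
\[
H^{2k}(X_i(y),\C)\cong\bigoplus_{j=0}^iL_j^{\oplus M_i(k,j)},
\qquad\text{where}\quad
\sum_kM_i(k,j)\,q^k=q^{j(n-i)}\qb{2n-i-j}{i-j}_q .
\]
\end{theorem}

\subsection{Previous work}
These are Theorems 2.2, 2.3 and 1.1 of Chen, Vilonen and Xue \cite{CVX}. Their
proofs go as follows.
\begin{itemize}
\item Theorem~\ref{B} for even $j$ is proved by decomposing the direct images
from a dual pair of Hessenberg families, one of them a family of resolved Kummer
varieties. The odd case is deferred to a second paper \cite{CVXh}.
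\item Theorem~\ref{A} for odd $j$ uses nilpotent orbits of order three and the
monodromy of intersections of many quadrics, computed in \cite{CVXh}.
\item Theorem~\ref{A} for even $j$ uses the odd case, the even case of
Theorem~\ref{B}, and characteristic cycles. It also needs a comparison of IC
stalks with those for $\mathfrak{sp}(2n)$, the explicit Springer correspondence
for $Sp(2n)$, and Kostka numbers.
\item Theorem~\ref{C} uses Theorem~\ref{A}, Lusztig's fake degrees, and a
$q$-identity which Stanton derived from the very-well-poised ${}_6\phi_5$
summation.
\end{itemize}
Belmans et al.\ \cite{Bel} refined Theorem~\ref{C} to a statement about Hodge
structures, building on \cite{CVX}. Ji and Suzuki \cite{JS} computed the class
of $X_i(y)$ in the Grothendieck ring for $i\le2$. This gives a geometric
derivation of the Betti numbers in those cases. I know of no other proof for
general $i$, and of no other proof of Theorems~\ref{A} and~\ref{B}.

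\subsection{What is new}
The statements are those of \cite{CVX}; the contribution is a shorter proof.
From \cite{CVX} we keep the resolutions $\sigma_i$, the family $F$ of
\S\ref{s:B}, and two observations: Theorem~\ref{A} holds up to a permutation,
and the stalk equations for $\sigma_i$ have only one solution. We prove what we
need about these below. Everything in the list above is then replaced by three
arguments, none of which distinguishes even and odd $j$.
\begin{enumerate}
\item A Gauss sum shows that only the $\chi_I$ with $|I|\le j$ can occur in a
generic stalk of $\FT\,\IC(\cO_j,\C)$. The reason is that a $j\times j$ matrix
has at most $j$ eigenvalues. This gives Theorem~\ref{A} (\S\ref{s:key}).
\item A first-order recurrence proves Stanton's identity. The identity then
yields the multiplicities with no prior knowledge of the IC stalks. This gives
Theorem~\ref{C} (\S\ref{s:C}).
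\item A second Gauss sum computes all stalks of the Fourier transform of the
direct image from $F$. Their top degrees give Theorem~\ref{B} (\S\ref{s:B}).
\end{enumerate}
In particular, Theorems~\ref{A} and~\ref{C} no longer depend on
Theorem~\ref{B} or on hyperelliptic curves. No result of \cite{CVX} or
\cite{CVXh} is assumed.

The device in (1), a Lagrange multiplier followed by a Gauss sum, is the
classical way to count points on an intersection of quadrics \cite{Weil}. Hausel
\cite{Hau} uses a similar device for moment map equations. The pair of maps
$v\mapsto vv^\top$ and $v\mapsto v^\top v$ is of the kind used by Kraft and
Procesi \cite{KP}.

\section{Tools}

Coefficients are complex and all sheaf functors are derived. Since $K$ is
connected, equivariant perverse sheaves form a full subcategory of perverse
sheaves, closed under subquotients. The same holds for local systems. So
isomorphisms and subquotients automatically respect the actions of stabilizers
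on stalks.

\subsection{Standard results}
We use the following facts. The last two are needed only for Theorem~\ref{B}.

\begin{enumerate}
\item[(S1)] \emph{The decomposition theorem} \cite{BBD}. If $X$ is smooth and
$\pi:X\to Y$ is proper, then $\pi_!\C[\dim X]$ is self-dual and is a direct sum
of shifted simple perverse sheaves.

\item[(S2)] \emph{The Fourier transform} \cite{Bry,KS}. For a regular function
$f$ on a variety $X$, let $\C_f$ be the constant sheaf on the closed set
$\{\re f\le0\}$, extended by zero. A constructible complex $M$ on $\g$ is
monodromic if its cohomology sheaves are locally constant on $\C^*$-orbits. On
such complexes
\[
\FT M=p_{2!}\bigl(p_1^*M\otimes\C_{\tr(xy)}\bigr)[D]
\]
is an autoequivalence; here $p_1,p_2:\g\times\g\to\g$ are the projections. It is
exact for the perverse $t$-structure, preserves $K$-equivariance, and satisfies
$\FT^2M\cong(-1)^*M\cong M$.

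\item[(S3)] \emph{Two quadrics in $2n+1$ variables} (\cite{Reid,BG}; see
\cite[\S2.1]{Wang}). The $X_i(y)$ form a smooth family over $\grs$. The
stabilizer of $y\in\grs$ in $K$ acts simply transitively on $X_n(y)$.

\item[(S4)] \emph{Two quadrics in $2n+2$ variables} (\cite{Reid};
\cite[Theorem 1.1]{Wang}). Let $A_1,A_2$ be symmetric matrices of size $2n+2$
over a field of characteristic zero. Suppose that $(-1)^{n+1}\det(zA_1-A_2)$ is
squarefree of degree at least $2n+1$. Then the variety of $n$-dimensional
subspaces isotropic for both forms is a torsor under the Jacobian of the curve
$w^2=(-1)^{n+1}\det(zA_1-A_2)$.

\item[(S5)] \emph{Hyperelliptic monodromy} \cite{AC}. The monodromy group of
$\cV$ is Zariski dense in $Sp(2n)$. Hence $\cF_0,\dots,\cF_n$ are irreducible
and pairwise non-isomorphic.
\end{enumerate}

\subsection{Linear and quadratic sums}
Put $H^*_c(X,f)=H^*_c(X,\C_f)$. This is the topological analogue of an
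exponential sum $\sum_{x\in X}\psi(f(x))$. Let $\nu:X\to\g$ be a map such that
$\nu_!\C$ is monodromic. By base change, the stalk cohomology of $\FT\nu_!\C$
at $y$ is
\begin{equation}\label{stalk}
\cH^*(\FT\nu_!\C)_y=H_c^*\bigl(X,\tr(\nu(\cdot)\,y)\bigr)[D].
\end{equation}

\begin{lemma}\label{gauss}
\textup{(a)} Let $p:X\to B$ be a bundle of affine spaces of dimension $r$, and
let $f$ be affine-linear on each fibre. Let $B_0\subset B$ be the closed set
over which $f$ is constant on the fibre, and let $f_0:B_0\to\C$ be its value.
Then $p_!\C_f$ is canonically $\C_{f_0}[-2r]$, extended by zero from $B_0$.

\textup{(b)} Let $f$ be a quadratic form of rank $r$ on a vector space $W$.
Then $H^*_c(W,f)$ is one-dimensional and lies in degree $2\dim W-r$. An
isometry $g$ of $f$ acts on it by $\det(g\mid W/\rad f)$.
\end{lemma}

\begin{proof}
(a) Over a point outside $B_0$, the set $\{\re f\le0\}$ is a closed half-space,
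so it has no compactly supported cohomology. Over $B_0$ we have
$\C_f=p^*\C_{f_0}$.

(b) Write $f=z_1^2+\dots+z_r^2$ and $(z_1,\dots,z_r)=\xi+\sqrt{-1}\,\eta$ with
$\xi,\eta\in\mathbb R^r$. Then
$\{\re f\le0\}=\{|\xi|\le|\eta|\}\times\rad f$. Forgetting $\xi$ is a proper map
with contractible fibres onto $\mathbb R^r\times\rad f$. So
$H^*_c(W,f)=H^*_c(\mathbb R^r\times\rad f)$. The isometries with determinant $1$
on $W/\rad f$ form a connected group, and therefore act trivially. If $r>0$,
the reflection $z_1\mapsto-z_1$ reverses the orientation of
$\mathbb R^r\times\rad f$, and therefore acts by $-1$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Write $P_j=\IC(\cO_j,\C)$.

\subsection{The resolutions}\label{s:res}
The symmetric matrices with image in a subspace $U\subset V$ form the space
$S^2U$ of quadratic forms on $U^*$. Such a matrix is a nondegenerate form
exactly when its image is $U$. A symmetric matrix $x$ has
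$\ker x=(\im x)^\perp$, so $x^2=0$ exactly when $\im x$ is isotropic. For
isotropic $U$ we have $S^2U\subset\g$. Since $\tr(uu^\top y)=u^\top yu$, the
dual of this inclusion is the surjection
\begin{equation}\label{dual}
\g\to S^2U^*,\qquad y\mapsto y|_U .
\end{equation}

The group $K$ is transitive on $\OG(j,N)$, and the stabilizer of $U$ maps onto
$GL(U)$ with connected kernel. It follows that $\cO_j$ is an orbit of dimension
\[
\delta_j=\dim\OG(j,N)+\tbinom{j+1}2=j(N-j)=n(n+1)-(n-j)(n-j+1).
\]
It also follows that the stabilizer $K_x$ of $x\in\cO_j$ has the same component
group as $O(j)$. So $\cE_j$ corresponds to the character $\det(g\mid\im x)$ of
$K_x$.

The vector bundle $E_i=\{(U,x):U\in\OG(i,N),\ x\in S^2U\}$ gives a resolution
$\sigma_i:E_i\to\overline{\cO}_i=\cO_0\cup\dots\cup\cO_i$. For $x\in\cO_k$ with
$k\le i$,
\begin{equation}\label{fibre}
\sigma_i^{-1}(x)=\{U\in\OG(i,N):U\supset\im x\}\cong\OG(i-k,N-2k).
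\end{equation}
The group $K_x$ acts on this fibre through $O(N-2k)/\{\pm1\}$, which is
connected because $N$ is odd. So $K_x$ acts trivially on its cohomology, and
(S1) gives
\begin{equation}\label{dec}
\sigma_{i!}\C[\delta_i]\cong\bigoplus_{j\le i}P_j\otimes T_{ij}.
\end{equation}
Here the $T_{ij}$ are graded vector spaces with $T_{ii}=\C$ and
$\dim T_{ij}^r=\dim T_{ij}^{-r}$.

Let $\rho_i:\{(U,y)\in\OG(i,N)\times\g:y|_U=0\}\to\g$ be the family of the
$X_i(y)$. Apply Lemma~\ref{gauss}(a) to $E_i\times\g\to\OG(i,N)\times\g$ and
$f=\tr(xy)$. By \eqref{dual}, the set $B_0$ is the source of $\rho_i$, and
$f_0=0$. Thus $\FT\sigma_{i!}\C=\rho_{i!}\C[D-i(i+1)]$. Since
$\delta_i-i(i+1)=2i(n-i)$, we get
\begin{equation}\label{fano}
\rho_{i!}\C[D+2i(n-i)]\cong\bigoplus_{j\le i}\FT P_j\otimes T_{ij}.
\end{equation}

\subsection{The theorem up to a permutation}\label{s:perm}
Choose a principal $\mathfrak{sl}_2$-triple $(e_+,h,e_-)$ in $\mathfrak{sl}(V)$
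with $e_\pm\in\g$ and $h\in\mathfrak{so}(V)$. The Kostant--Rallis section
\cite{KR} of the characteristic polynomial map is
$e_++\operatorname{span}(e_-,e_-^2,\dots,e_-^{N-1})$. Let $U_0$ be the sum of
the $n$ eigenlines of $h$ with negative eigenvalue. Then $U_0^\perp$ is the sum
of those with nonpositive eigenvalue. So $U_0$ is isotropic, and
$yU_0\subset U_0^\perp$ for every $y$ in the section.

Thus $U_0$ is a point of $X_n(y)$ fixed by the monodromy of $B_N$. By (S3), the
map $\epsilon\mapsto\epsilon U_0$ identifies $\Gamma$ with $X_n(y)$ as a
$\Gamma\rtimes B_N$-set. Hence
$\rho_{n!}\C|_{\grs}=\cL_0\oplus\dots\oplus\cL_n$.

Now take $i=n$ in \eqref{fano}. Each of the $n+1$ distinct simple objects
$\IC(\g,\cL_j)$ must be one of the $n+1$ simple objects $\FT P_i$. So there is a
permutation $s$ of $\{0,\dots,n\}$ with
\[
\FT P_i\cong\IC(\g,\cL_{s(i)}).
\]

\subsection{The permutation is the identity}\label{s:key}
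It suffices to prove that $s(i)\le i$ for every $i$. Let $W$ be the space of
$N\times i$ matrices, on which $K$ acts from the left. Put
\[
Z=\{v\in W:v^\top v=0\},\qquad
\nu:Z\to\overline{\cO}_i,\quad \nu(v)=vv^\top .
\]
The complex $\nu_!\C$ is $K$-equivariant and supported on $\overline{\cO}_i$, so
it is monodromic. Over the open orbit $\cO_i$, the map $\nu$ is a principal
$O(i)$-bundle. The top cohomology sheaf of $\nu_!\C|_{\cO_i}$ is therefore the
permutation local system on the components of the fibres, which contains the
constant sheaf. Hence $P_i$ is a composition factor of a perverse cohomology
sheaf of $\nu_!\C$. By (S2), $\FT P_i$ is a composition factor of a perverse
cohomology sheaf of $\FT\nu_!\C$.

The cohomology sheaves of $\FT\nu_!\C$ are local systems on some dense open
$K$-stable subset of $\grs$. On that subset, $\cL_{s(i)}$ is a subquotient of
one of them. Choose a point $a=\operatorname{diag}(a_1,\dots,a_N)$ in the
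subset. By \eqref{stalk}, the characters $\chi_I$ with $|I|=s(i)$ occur in the
$\Gamma$-module $H_c^*(Z,\tr(v^\top av))$. So the next lemma finishes the proof
of Theorem~\ref{A}.

\begin{lemma}
Every character of $\Gamma$ in $H_c^*(Z,\tr(v^\top av))$ has the form $\chi_I$
with $|I|\le i$.
\end{lemma}

\begin{proof}
Let $S$ be the space of symmetric $i\times i$ matrices, with the trivial action
of $\Gamma$. Let $v_1,\dots,v_N$ be the rows of $v\in W$. On $W\times S$
consider the $\Gamma$-invariant function
\[
\Phi(v,\Lambda)=\tr(v^\top av)-\tr(\Lambda\,v^\top v)
=\sum_{k=1}^Nv_k\,(a_k-\Lambda)\,v_k^\top .
\]

First project to $W$. The function $\Phi(v,\cdot)$ is affine-linear, and it is
constant exactly when $v\in Z$. By Lemma~\ref{gauss}(a), the $\Gamma$-modules
$H^*_c(W\times S,\Phi)$ and $H_c^*(Z,\tr(v^\top av))$ agree up to a shift.

Now project to $S$. The function $\Phi(\cdot,\Lambda)$ is a quadratic form, and
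$\epsilon\in\Gamma$ multiplies $v_k$ by $\epsilon_k$. Put
$c_k=\dim\ker(a_k-\Lambda)$. By Lemma~\ref{gauss}(b), $\epsilon$ acts on
$H_c^*(W,\Phi(\cdot,\Lambda))$ by
\[
\prod_k\epsilon_k^{\,i-c_k}=\prod_k\epsilon_k^{\,c_k}=\chi_I(\epsilon),
\qquad I=\{k:c_k\text{ is odd}\}.
\]
The $a_k$ with $k\in I$ are distinct eigenvalues of $\Lambda$, so $|I|\le i$.
For any other character, the isotypic part of the $!$-direct image of $\C_\Phi$
on $S$ has zero stalks. Such a character therefore does not occur in
$H^*_c(W\times S,\Phi)$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s:C}

Theorem~\ref{A} and \eqref{fano} give an isomorphism of graded representations
of $\pi_1^K(\grs)$,
\begin{equation}\label{coh}
H^*(X_i(y),\C)\cong\bigoplus_{j\le i}L_j\otimes T_{ij}[-2i(n-i)].
\end{equation}
It remains to find the $T_{ij}$. We record cohomological degree $r$ by
$q^{r/2}$. For $0\le d\le l$, the Poincar\'e polynomial of the partial flag
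variety $\OG(l-d,2l+1)$ is
\[
A_{l,d}=\prod_{r=d+1}^l\frac{1-q^{2r}}{1-q^{r-d}} .
\]

\begin{lemma}[Stanton's identity]\label{qid}
Fix $d\ge0$ and put $b_m=q^{\binom{m-d+1}2}\qb{m+d}{2d}_q$, so that $b_m=0$ for
$m<d$. Then for $l\ge d$,
\[
A_{l,d}=\sum_{m=d}^l\qb{l}{\lfloor(l-m)/2\rfloor}_{q^2}b_m .
\]
\end{lemma}

\begin{proof}
The right side is $S_l=\sum_h\qb lh_{q^2}(b_{l-2h}+b_{l-2h-1})$, and $S_d=1$.
For every integer $m$, the definition of $b_m$ gives
$(1-q^{m-d})b_m=q^{m-d}(1-q^{m+d})b_{m-1}$. Multiply by $q^{l-m}$ and rearrange:
\[
(1-q^{l-d})(b_m+b_{m-1})=(1-q^{l-m})b_m+(1-q^{l+m})b_{m-1}.
\]
Taking $m=l-2h$, we obtain for $l>d$
\begin{align*}
(1-q^{l-d})S_l
&=\sum_h\qb lh_{q^2}
  \Bigl((1-q^{2h})\,b_{l-2h}+(1-q^{2l-2h})\,b_{l-2h-1}\Bigr)\\
&=(1-q^{2l})\sum_h
  \Bigl(\qb{l-1}{h-1}_{q^2}b_{l-2h}+\qb{l-1}{h}_{q^2}b_{l-2h-1}\Bigr)
 =(1-q^{2l})S_{l-1}.
\end{align*}
This is the recurrence that defines $A_{l,d}$.
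\end{proof}

For $k\le j\le i$ and $x\in\cO_k$, put
\[
t_{ij}=\sum_r\dim T_{ij}^r\;q^{r/2},\qquad
p_{jk}=\sum_r\dim\cH^{r-\delta_k}(P_j)_x\;q^{r/2}.
\]
These Laurent polynomials have the following properties.
\begin{enumerate}
\item[(i)] $t_{jj}=1$, and $t_{ij}$ is invariant under $q^{1/2}\mapsto q^{-1/2}$.
\item[(ii)] $p_{jj}=1$, and $p_{jk}$ involves only negative powers of $q$ when
$k<j$.
\item[(iii)] $\sum_{j=k}^it_{ij}\,p_{jk}=q^{(\delta_k-\delta_i)/2}A_{n-k,\,n-i}$.
\end{enumerate}
Property (i) was noted after \eqref{dec}. Property (ii) is the support condition
for IC sheaves. Property (iii) is the stalk of \eqref{dec} at $x$, computed by
\eqref{fibre}.

These properties determine all the $t_{ij}$ and $p_{jk}$, by the usual
Kazhdan--Lusztig argument. Indeed, let $k<i$ and use induction on $i-k$. Then
(iii) determines $t_{ik}+p_{ik}$. By (ii), this gives the terms of $t_{ik}$ of
nonnegative degree. By (i), it gives all of $t_{ik}$, and hence also $p_{ik}$.

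So it suffices to exhibit one solution. Write $d=n-i$, $m=n-j$ and $l=n-k$. We
claim that
\[
t_{ij}=q^{-d(m-d)}\qb{m+d}{2d}_q,\qquad
p_{jk}=q^{(\delta_k-\delta_j)/2}\qb{l}{\lfloor(l-m)/2\rfloor}_{q^2}
\]
is a solution. The first binomial is palindromic of degree $2d(m-d)$, which
gives (i). With $h=\lfloor(l-m)/2\rfloor$ and $m<l$, the second has degree
\[
2h(l-h)\le\frac{l^2-m^2}2<\frac{l(l+1)-m(m+1)}2=\frac{\delta_j-\delta_k}2,
\]
which gives (ii). Finally, $(\delta_i-\delta_j)/2=\binom{m-d+1}2+d(m-d)$, so
(iii) is exactly Lemma~\ref{qid}.

By \eqref{coh}, the graded multiplicity of $L_j$ in $H^*(X_i(y),\C)$ is
\[
q^{i(n-i)}\,t_{ij}=q^{j(n-i)}\qb{2n-i-j}{i-j}_q .
\]
Only integral powers of $q$ occur, so the odd cohomology vanishes. This proves
Theorem~\ref{C}. \qed

\section{Proof of Theorem \ref{B}}\label{s:B}

Put
\[
B=\{(U,\alpha):U\in\OG(n,N),\ \alpha\in U^*\},\qquad
F=\{(y,U,\alpha)\in\g\times B:y|_U=\alpha^2\}.
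\]
By \eqref{dual}, $F\to B$ is a bundle of affine spaces of dimension
$D-\binom{n+1}2$. Since $\dim\OG(n,N)=\binom{n+1}2$, the variety $F$ is smooth
of dimension $D+n$.

Consider the forms $v^\top v$ and $v^\top yv-c^2$ in $(v,c)\in V\oplus\C$. A
subspace isotropic for both cannot contain $(0,1)$. So it is the graph of a
linear form $\alpha$ on a subspace $U\subset V$. This identifies the projection
$\pi:F\to\g$ with the family of $n$-dimensional subspaces isotropic for both
forms. In particular $\pi$ is proper. Put
\[
R=\pi_!\C[D+n].
\]
This complex is $K$-equivariant. It is monodromic because $\C^*$ acts on $F$ by
$(y,U,\alpha)\mapsto(\lambda^2y,U,\lambda\alpha)$.

\subsection{Summands of $R$}
The pencil of the two forms has determinant $\det(z-y)$. Apply (S4) over the
function field of $\g$, in which $-1$ is a square. It shows that, over a dense
open subset of $\grs$, the family $F$ is a torsor under the relative Jacobian of
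the curves $C_y$. Translations act trivially on the cohomology of an abelian
variety, so $\cH^r(\pi_!\C)\cong\wedge^r\cV$ on this subset. For $0\le j\le n$,
the local system $\cF_j$ is a summand of $\wedge^{2n-j}\cV\cong\wedge^j\cV$.
By (S1),
\begin{equation}\label{summand}
\IC(\g,\cF_j)[-(n-j)]\quad\text{is a direct summand of }R .
\end{equation}

\subsection{Stalks of $\FT R$}
Fix $x\in\g$ and consider the function $\tr(xy)$ on the fibre of $F\to B$ over
$(U,\alpha)$. By \eqref{dual}, it is constant exactly when $x\in S^2U$. Its
value is then $x(\alpha)$, where $x$ is viewed as a quadratic form on $U^*$. So
\eqref{stalk} and Lemma~\ref{gauss}(a) give
\[
\cH^*(\FT R)_x=H_c^*\bigl(B_x,x(\alpha)\bigr)[n(n+1)+n],\qquad
B_x=\{(U,\alpha)\in B:U\supset\im x\}.
\]
In particular, $\FT R$ is supported on $\overline{\cO}_n$.

Let $x\in\cO_k$ and $l=n-k$. Restricting $\alpha$ to $\im x$ makes $B_x$ a
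bundle of affine spaces of dimension $l$ over
$\sigma_n^{-1}(x)\times(\im x)^*$. The function $x(\alpha)$ is pulled back from
a nondegenerate quadratic form on the $k$-dimensional space $(\im x)^*$. By
Lemma~\ref{gauss}, \eqref{fibre} and the K\"unneth formula,
\[
\cH^*(\FT R)_x\cong H^*(\OG(l,2l+1))\otimes\det(\im x)\,[n(n+1)-l]
\]
as $K_x$-modules. The shift is obtained from $n-2l-k=-l$. Recall that $K_x$
acts trivially on $H^*(\OG(l,2l+1))$, whose top degree is $l(l+1)$. Therefore
\begin{equation}\label{bound}
\cH^r(\FT R)|_{\cO_k}\text{ is a sum of copies of }\cE_k,
\text{ and it is zero for }r>-\delta_k+n-k .
\end{equation}

\subsection{Comparison of degrees}
Let $0\le j\le n$. By \eqref{summand}, the simple equivariant perverse sheaf
$\FT\,\IC(\g,\cF_j)$ is supported on $\overline{\cO}_n$. So it equals
$\IC(\cO_k,\cE)$ for some $k=k(j)$ and some irreducible equivariant local system
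$\cE$. Again by \eqref{summand}, $\cE$ is a summand of
$\cH^{-\delta_k+n-j}(\FT R)|_{\cO_k}$. By \eqref{bound}, $\cE=\cE_k$ and
$n-j\le n-k$. Thus
\[
\FT\,\IC(\g,\cF_j)\cong\IC(\cO_{k(j)},\cE_{k(j)})
\qquad\text{with}\quad 0\le k(j)\le j .
\]
By (S5) and (S2), the map $j\mapsto k(j)$ is injective. Hence $k(j)=j$ for all
$j$. Applying $\FT$ once more proves Theorem~\ref{B}. \qed

\end{document}
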